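\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

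\title[Time-fractional SPDEs: optimal data and rough coefficients]{Optimal data and rough coefficients for time-fractional stochastic partial differential equations with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove maximal $L_q(L_p)$-regularity for semilinear equations
$$
\partial_t^\alpha u=a^{ij}u_{x^ix^j}+f(u)+\partial_t^{\beta_1}\!\int_0^t g(u)\,dW_s+\partial_t^{\beta_2}\!\int_0^t\!\!\int h(u)\,\tilde N(ds,dz),\qquad 0<\alpha<2,
$$
with random coefficients and nonzero initial data. For pure jump noise all $p,q\in(1,\infty)$ are allowed. We identify sharp spaces for the data; at the borderline orders they have logarithmic smoothness.

We also determine when the coefficients may be merely measurable in time. For $\alpha\le1$ there is no restriction. For $1<\alpha<2$ there is a finite number $R_\alpha$, independent of $d,p,q$, such that maximal regularity holds if the coefficients vary in time by a factor $R<R_\alpha$, and can fail if $R=R_\alpha$. We show that $R_\alpha^{\alpha-1}\to2$ as $\alpha\downarrow1$ and that $R_\alpha-1\sim\frac{\pi^2}{2}(2-\alpha)$ as $\alpha\uparrow2$.
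\end{abstract}

\maketitle

\section{Introduction}

Fix a sequence $W=(W^1,W^2,\dots)$ of independent Wiener processes and a Poisson random measure $N$ on $(0,\infty)\times\cZ$ with intensity $dt\,\nu(dz)$, and put $\tilde N=N-dt\,\nu$. Our subject is the following equation on $\R^d$:
\begin{equation}\label{eq}
\begin{aligned}
&\partial_t^\alpha u=a^{ij}u_{x^ix^j}+f(u)+\partial_t^{\beta_1}\!\int_0^t g(u)\,dW_s+\partial_t^{\beta_2}\!\int_0^t\!\!\int_{\cZ}h(u)\,\tilde N(ds,dz),\\
&u(0)=u_0,\qquad \partial_tu(0)=v_0\ \text{ if }\alpha>1 .
\end{aligned}
\end{equation}
The time derivatives are of Caputo type, $g\,dW=\sum_ng^ndW^n$, and $a^{ij}$ depends on $(\omega,t,x)$. Lower order terms are included in $f,g,h$. We look for $u$ in $L_q(\Omega\times(0,T);H^{\gamma+2}_p)$ when
\begin{equation}\label{range}
0<\alpha<2,\qquad \beta_1<\alpha+1/2,\qquad \beta_2<\alpha+1/q .
\end{equation}

Our starting point is the main theorem of Kim and Park \cite{KP}. They solve \eqref{eq} for $p=q\ge2$ and a sequence of L\'evy processes with uniformly bounded moments. Their coefficients are uniformly continuous in $(t,x)$, and they note that continuity in $t$ can be dropped if $\alpha\le1$. Their data lie in Bessel potential spaces, with a small loss of derivatives at $\beta_1=1/2$ and at $\beta_2=1/p$. Ideally one would have no loss in the data and, as in Krylov's theory \cite{Kr} for $\alpha=1$, no regularity of $a^{ij}$ in time. We show that the first goal can be reached, and that the second can be reached exactly when $\alpha\le1$.

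\begin{enumerate}
\item Theorem \ref{main} solves \eqref{eq} in mixed norms, for an arbitrary intensity $\nu$ and larger data spaces. Theorem \ref{data} states in what sense these spaces cannot be enlarged.
\item For $\alpha>1$ we replace continuity in time by the matrix inequality $a(t,x)\le R\,a(s,x)$ for nearby $t,s$, where $R$ is less than a threshold $R_\alpha$. Theorem \ref{thr} shows that $R_\alpha$ is finite and that solvability fails at $R=R_\alpha$. It also gives the asymptotics of $R_\alpha$ at both ends of $(1,2)$.
\item Gradient noise of the critical order, which is excluded in \cite{KP}, is allowed if it is small. For the model equation in $L_2$ we find the exact condition $|\mu|^2<2\sin(\pi\alpha/2)$.
\end{enumerate}

The threshold comes from a single Fourier mode, which satisfies $\partial_t^\alpha y+a(t)y=f$. For $\alpha\le1$ this equation has a comparison principle. For $\alpha>1$ it is a damped oscillator, and a periodic coefficient can drive it into resonance. We prove that nothing else can go wrong. A uniform $L_2$ bound for the scalar equation improves to a pointwise bound for its Green function, and this bound gives all the $L_q(L_p)$ estimates.

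We now describe earlier work. Equations with Wiener noise were treated in \cite{DeL,CKK,KKL2}. Yang and Zhou \cite{YZ} carry the results of \cite{KP} over to nonlocal operators for $\alpha<1$, with the same borderline losses. Tao and He \cite{TH} consider Wiener noise, orders below one, and operators that are H\"older continuous in time. For $\alpha=1$, the role of Besov spaces for jump noise goes back to \cite{BH,MP}.

In the deterministic theory, coefficients measurable in time are known to be admissible for $\alpha<1$; see Dong and Kim \cite{DK}, and \cite{CR} for Zygmund spaces. For $\alpha>1$, the results we know require piecewise continuity in time \cite{KKL1} or small mean oscillation in $(t,x)$ (Dong and Liu \cite{DoL}). The papers \cite{DK,DoL} allow VMO dependence on $x$, which we do not treat. Away from the borderline orders, our spaces of initial data are the known ones \cite{DoL,KW}; at those orders \cite{DoL} loses $\varepsilon$ derivatives.

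Section 2 states the results and Section 3 contains the kernel estimates. The three theorems are proved in Sections 4--6, and Section 7 concerns gradient noise.

We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $m(D)$ is the Fourier multiplier with symbol $m$. The Hardy--Littlewood maximal operators in $t$ and $x$ are $\cM_t$ and $\cM_x$. The relation $A\approx B$ means $C^{-1}A\le B\le CA$. Finally, $I^\alpha y(t)=\Gamma(\alpha)^{-1}\int_0^t(t-s)^{\alpha-1}y(s)\,ds$ and $\cL u=a^{ij}u_{x^ix^j}$.

\section{Main results}

Throughout, $p,q\in(1,\infty)$, $r:=p\wedge q$, $\gamma\in\R$, $T<\infty$, and \eqref{range} holds. The Wiener term is allowed in the usual range
\begin{equation}\label{W}
p\ge2,\ q>2,\qquad\text{or}\qquad p=q=2 .
\end{equation}
For other exponents we take $g=0$. The noises are given relative to a filtration $(\mathcal F_t)$ satisfying the usual conditions, and $\nu$ is any $\sigma$-finite measure on a Polish space $\cZ$. For a Banach space $B$, let $\bL(T;B)$ be the space of predictable elements of $L_q(\Omega\times(0,T);B)$. Put $\bH^\gamma=\bL(T;H^\gamma_p)$, where $H^\gamma_p=(1-\Delta)^{-\gamma/2}L_p(\R^d)$.

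Fix a radial $\chi\in C_c^\infty(\R^d)$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Set $S_j=\chi(2^{-j}D)$ for $j\ge0$, $S_{-1}=0$, and $\Delta_j=S_j-S_{j-1}$. Let $X$ be $L_p$ or
$$X_\nu:=L_r(\nu;L_p)\cap L_q(\nu;L_p),$$
and let $H$ be a separable Hilbert space. For $s\in\R$ define
$$
\|v\|_{Y^s(X)}^q=\|v\|_X^q+\sum_{j\ge0}2^{jsq}\|v-S_jv\|_X^q,\qquad
\|v\|_{G^s(H)}=\|\psi_s(D)v\|_{L_p(\R^d;H)},
$$
where $\psi_s(\xi)=\langle\xi\rangle^{s\vee0}$ for $s\neq0$ and $\psi_0(\xi)=\log^{1/2}(e+|\xi|^2)$. Thus $Y^s(L_p)$ is the Besov space $B^s_{p,q}$ if $s>0$ and is $L_p$ if $s<0$. For $s=0$ both scales give spaces of logarithmic smoothness.

Put $s_q(\beta)=\frac2\alpha(\beta-\frac1q)$. The spaces for $u_0,v_0,g,h$ are
\begin{gather*}
\sU=Y^{s_q(\alpha)}(L_p),\qquad \sV=Y^{s_q(\alpha-1)}(L_p),\qquad \sG=G^{s_2(\beta_1)}(l_2),\\
\sJ=\begin{cases}Y^{s_q(\beta_2)}(X_\nu)&\text{if }r\le2,\\ Y^{s_q(\beta_2)}(X_\nu)\cap G^{s_2(\beta_2)}(L_2(\nu))&\text{if }r>2.\end{cases}
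\end{gather*}
We write $\sU^\gamma=(1-\Delta)^{-\gamma/2}\sU$, and similarly for the others. The corresponding spaces without smoothness are $\sG_0=L_p(\R^d;l_2)$ and $\sJ_0=X_\nu$, the latter intersected with $L_p(\R^d;L_2(\nu))$ if $r>2$. If $\alpha\le1$ we set $v_0=0$.

\begin{definition}\label{sol}
A solution of \eqref{eq} is a process $u\in\bH^{\gamma+2}$ such that, in $H^\gamma_p$ and for almost all $(\omega,t)$,
\begin{equation}\label{int}
\begin{aligned}
u(t)={}&u_0+tv_0+I^\alpha(\cL u+f(u))(t)+\int_0^t\frac{(t-s)^{\alpha-\beta_1}}{\Gamma(1+\alpha-\beta_1)}\,g(u)\,dW_s\\
&+\int_0^t\!\!\int_{\cZ}\frac{(t-s)^{\alpha-\beta_2}}{\Gamma(1+\alpha-\beta_2)}\,h(u)\,\tilde N(ds,dz).
\end{aligned}
\end{equation}
\end{definition}

By the stochastic Fubini theorem, this is the integral form used in \cite{KP}.

For a bounded measurable scalar function $a$ on an interval $(0,T')$, let $\Phi_af$ be the solution $y$ of the Volterra equation $y=I^\alpha(f-ay)$.

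\begin{definition}
A number $R\ge1$ is \emph{stable} if the norms of $\Phi_a$ on $L_2(0,T')$ are bounded uniformly over all $T'<\infty$ and all measurable $a:(0,T')\to[1,R]$. We denote by $R_\alpha$ the supremum of the stable numbers.
\end{definition}

As in \cite{Kr}, let $B^{|\gamma|}$ be $L_\infty$ if $\gamma=0$, $C^{|\gamma|-1,1}$ if $\gamma$ is a nonzero integer, and $C^{|\gamma|+\kappa'}$ with some fixed $\kappa'>0$ otherwise. Its elements are pointwise multipliers of $H^\gamma_p$.

\begin{assumption}\label{coef}
(i) The symmetric matrix $a=(a^{ij})$ is jointly measurable, predictable in $(\omega,t)$, and uniformly continuous in $x$, uniformly in $(\omega,t)$. For some $\delta\in(0,1)$ we have $\delta I\le a\le\delta^{-1}I$ and $|a^{ij}(\omega,t,\cdot)|_{B^{|\gamma|}}\le\delta^{-1}$.

(ii) If $\alpha>1$, there are $R<R_\alpha$ and $\tau_0>0$ such that, as quadratic forms,
$$a(\omega,t,x)\le R\,a(\omega,s,x)\qquad\text{whenever }|t-s|\le\tau_0 .$$
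\end{assumption}

\begin{assumption}[$\varepsilon$]\label{lip}
Put $\mathsf F=H^\gamma_p\times\sG^\gamma\times\sJ^\gamma$ and $\bF=\bL(T;\mathsf F)$. For each $u\in H^{\gamma+2}_p$ the process $\cN(u):=(f(u),g(u),h(u))$ belongs to $\bF$. For some $K$, all $(\omega,t)$ and all $u,v\in H_p^{\gamma+2}$,
$$\|\cN(u)-\cN(v)\|_{\mathsf F}\le\varepsilon\|u-v\|_{H^{\gamma+2}_p}+K\|u-v\|_{H^\gamma_p}.$$
\end{assumption}

\begin{theorem}\label{main}
Let Assumption \ref{coef} hold. There is $\varepsilon_0>0$, depending only on $\alpha,\beta_1,\beta_2,d,p,q,\gamma,T$ and on the constants and modulus of continuity in that assumption, with the following property. If Assumption \ref{lip}$(\varepsilon_0)$ holds, $u_0\in L_q(\Omega,\mathcal F_0;\sU^\gamma)$ and $v_0\in L_q(\Omega,\mathcal F_0;\sV^\gamma)$, then \eqref{eq} has a unique solution, and
$$
\|u\|_{\bH^{\gamma+2}}\le C\big(\|u_0\|_{L_q(\Omega;\sU^\gamma)}+\|v_0\|_{L_q(\Omega;\sV^\gamma)}+\|\cN(0)\|_{\bF}\big).
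$$
The constant $C$ depends only on $K$ and the quantities listed above.
\end{theorem}

The next two theorems concern sharpness.

\begin{theorem}\label{thr}
Let $1<\alpha<2$.

(i) We have $\dfrac{1+\sin(\pi\alpha/2)}{1-\sin(\pi\alpha/2)}\le R_\alpha<\infty$, and
$$\lim_{\alpha\downarrow1}R_\alpha^{\alpha-1}=2,\qquad\lim_{\alpha\uparrow2}\frac{R_\alpha-1}{2-\alpha}=\frac{\pi^2}{2}.$$

(ii) There is a measurable $a:(0,T)\to[1,R_\alpha]$ with the following property. For all $d,p,q,\gamma$ there is a nonrandom $f\in L_q(0,T;H^\gamma_p)$ for which $\partial_t^\alpha u=a(t)\Delta u+f$, with zero initial data, has no solution in $\bH^{\gamma+2}$.
\end{theorem}

\begin{theorem}\label{data}
Let $\cL=\Delta$, $f=0$ and, without loss of generality, $\gamma=0$. Suppose that only one of $u_0,v_0,g,h$ is nonzero.

(i) For $u_0\in L_q(\Omega,\mathcal F_0;L_p)$, a solution exists if and only if $u_0\in L_q(\Omega;\sU)$. The same holds for $v_0$ and $\sV$ when $\alpha>1$.

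(ii) Let \eqref{W} hold and let $g\in\sG_0$ be independent of $(\omega,t)$. A solution exists if and only if $g\in\sG$.

(iii) Let $p=q\ge2$ and let $h\in\sJ_0$ be independent of $(\omega,t)$. A solution exists if and only if $h\in\sJ$.

(iv) Let $\cZ=\R\setminus\{0\}$, $0<\int(|z|^{2\wedge r}+|z|^q)\,\nu(dz)<\infty$, and $h=zh_0$ with $h_0\in\bH^0$. Put $Y=Y^{s_q(\beta_2)}(L_p)$. A solution exists if $h_0\in\bL(T;Y)$, and only if $h_0\in\bL(T';Y)$ for all $T'<T$.
\end{theorem}

\begin{remark}
We compare Theorem \ref{main} with \cite{KP}, where $p=q\ge2$. A sequence of L\'evy processes corresponds to $\cZ=\mathbb N\times(\R^{d_1}\setminus\{0\})$ and $h(t,(n,z))=h^n(t)\cdot z$. The exponents of \cite{KP} are $c_0=s_2(\beta_1)\vee0$ and $\bar c_0=s_p(\beta_2)\vee0$, replaced by some $\kappa>0$ in the borderline cases. The moment bounds assumed there and the embeddings $H^s_p\subset B^s_{p,p}$, $l_2\subset l_p$ give
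$$\|g\|_{\sG^\gamma}\le C\|g\|_{H^{\gamma+c_0}_p(l_2)},\qquad \|h\|_{\sJ^\gamma}\le C\|(h^n)\|_{H^{\gamma+\bar c_0}_p(l_2)}.$$
Hence the lower order and nonlinear terms of \cite{KP} satisfy Assumption \ref{lip} for every $\varepsilon>0$. Uniform continuity in $t$ gives Assumption \ref{coef}(ii) for every $R>1$. The initial spaces of \cite{KP} embed into ours if $\alpha p\ne1$, and Theorem \ref{main} then contains the main theorem of that paper.

For $\alpha p=1$, the arXiv version of \cite{KP} admits every $u_0\in H^\gamma_p$. Theorem \ref{data}(i) shows that this case needs a correction. For instance, if $p=q=2$ and $\alpha=1/2$, then $\|u_0\|_{\sU}^2\approx\int\log(e+|\xi|)|\hat u_0|^2d\xi$.
\end{remark}

\section{Key estimates}

We use Mikhlin's theorem and the Littlewood--Paley inequality for Hilbert space valued functions. We also use the Fefferman--Stein inequality in the following form \cite{RdF}: the maximal operator is bounded on $L_{r_0}(\R^n;L_{r_1}(\mu_1;L_{r_2}(\mu_2)))$ for $\sigma$-finite measures $\mu_i$ and $1<r_i<\infty$.

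Let $O_0=\{|\xi|\le4\}$ and $O_j=\{2^{j-2}\le|\xi|\le2^{j+2}\}$ for $j\geq1$. If $|D^{\fa}m|\le B2^{-j|\fa|}$ on $O_j$ for $|\fa|\le d+1$, then
\begin{equation}\label{pw}
|m(D)\Delta_jv|\le CB\,\cM_x|\Delta_jv| .
\end{equation}
Indeed, after a smooth cutoff to $O_j$, the kernel of $m(D)$ is bounded by $CB2^{jd}(1+2^j|x|)^{-d-1}$.

Let $E_{\alpha,b}(z)=\sum_{n\ge0}z^n/\Gamma(\alpha n+b)$. As $y\to\infty$ in a sector around the positive axis,
\begin{equation}\label{ML}
E_{\alpha,b}(-y)=\frac{1}{\Gamma(b-\alpha)y}-\frac{1}{\Gamma(b-2\alpha)y^2}+O(|y|^{-3}).
\end{equation}
See \cite[Theorem 1.4]{Po}; the contour integral used there shows that the remainder is locally uniform in $(\alpha,b)$. For $\beta<\alpha+1$ put
$$e_\beta(y)=E_{\alpha,1+\alpha-\beta}(-y),\qquad m_\beta(t,\xi)=t^{\alpha-\beta}e_\beta(t^\alpha|\xi|^2),\qquad K_\beta(t)=m_\beta(t,D).$$
Cauchy's estimates give $|e_\beta^{(n)}(y)|\le C(1+y)^{-1-n}$ for $y\ge0$. Thus, for $t\le T$,
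\begin{equation}\label{sym}
|D^{\fa}_\xi m_\beta(t,\xi)|\le C\langle\xi\rangle^{-|\fa|}\,\frac{t^{\alpha-\beta}}{1+t^\alpha|\xi|^2},\qquad \|K_\beta(t)\|_{L_p\to L_p}\le Ct^{\alpha-\beta}.
\end{equation}

\begin{lemma}\label{trace}
Let $\beta<\alpha+1/q$ and $s=s_q(\beta)$. For $v\in X$,
$$\int_0^T\|(1-\Delta)K_\beta(t)v\|_X^q\,dt\approx\|v\|_{Y^s(X)}^q .$$
\end{lemma}

\begin{proof}
Put $\epsilon_j=\|v-S_jv\|_X$ for $j\ge-1$, $F(y)=ye_\beta(y)$, and $A(t)=\|(1-\Delta)K_\beta(t)v\|_X$. Note that $s<2$ and $-\Delta K_\beta(t)=t^{-\beta}F(-t^\alpha\Delta)$. For fixed $c>0$, the intervals $J_n(c)=\{t:c4^{-n-1}<t^\alpha\le c4^{-n}\}$ are disjoint and satisfy $\int_{J_n(c)}t^{-\beta q}dt\approx2^{nsq}$.

For $t\in J_n(1)$, $n\ge0$, write $v=(v-S_nv)+\sum_{j\le n}\Delta_jv$. Mikhlin's theorem and $\|\Delta_jv\|_X\le\epsilon_j+\epsilon_{j-1}$ give
$$\|F(-t^\alpha\Delta)v\|_X\le C\sum_{j=-1}^n4^{j-n}\epsilon_j .$$
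For $t>1$ the left side is at most $C\|v\|_X$. The upper bound follows from Young's inequality for sequences, \eqref{sym}, and $t^{\alpha-\beta}\in L_q(0,T)$.

Since $e_\beta(0)>0$, for small $c$ we may divide by $m_\beta(t,\cdot)$ on $O_j$ when $t\in J_j(c)$. This gives $\|\Delta_jv\|_X\le Ct^\beta A(t)$ for these $t$. Taking also $c\le T^\alpha$, we get
\begin{equation}\label{low}
\sum_{j\ge0}2^{jsq}\|\Delta_jv\|_X^q\le C\int_0^TA^q\,dt .
\end{equation}
This proves the lower bound if $s>0$, because $\epsilon_n\le\sum_{j>n}\|\Delta_jv\|_X$.

If $s\le0$, then $\beta<1$ and $F(\infty)=1/\Gamma(1-\beta)\ne0$. So for large $c$ and $t\in J_n(c)$, the symbols $(1-\chi(2^{-n}\xi))/F(t^\alpha|\xi|^2)$ satisfy Mikhlin's condition uniformly, and $\epsilon_n\le Ct^\beta A(t)$. Choose $n_0$ with $J_{n_0}(c)\subset(0,T)$. Then $\sum_{n\ge n_0}2^{nsq}\epsilon_n^q\le C\int_0^TA^qdt$. For $n<n_0$ use $\epsilon_n\le\epsilon_{n_0}+\sum_{j\le n_0}\|\Delta_jv\|_X$ and \eqref{low}.
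\end{proof}

The duality argument in the next proof follows an idea of \cite{NVW2}.

\begin{lemma}\label{square}
Let $\beta<\alpha+1/2$ and $G=G^{s_2(\beta)}(H)$. Then
\begin{equation}\label{sq1}
\Big\|\Big(\int_0^T|(1-\Delta)K_\beta(t)v|_H^2\,dt\Big)^{1/2}\Big\|_{L_p}\approx\|v\|_G .
\end{equation}
If \eqref{W} holds, then also
\begin{equation}\label{sq2}
\int_0^T\Big\|\Big(\int_0^t|(1-\Delta)K_\beta(t-s)g(s)|_H^2\,ds\Big)^{1/2}\Big\|_{L_p}^qdt\le C\int_0^T\|g(t)\|_G^q\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\psi_{s_2(\beta)}$, regarded as a function of $|\xi|$, and let $\tilde m=\langle\xi\rangle^2m_\beta/\psi$. Let $b_j$ be the least nonincreasing majorant on $(0,T)$ of $\psi(2^j)^{-1}\min(4^jt^{\alpha-\beta},t^{-\beta})$. We claim that
\begin{equation}\label{bj}
|D^{\fa}_\xi\tilde m(t,\xi)|\le C2^{-j|\fa|}b_j(t)\ \text{ on }O_j,\qquad \sup_j\int_0^Tb_j^2\,dt<\infty .
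\end{equation}
The first bound follows from \eqref{sym}. The second is clear if $\beta\le0$. If $\beta>0$ and $t_j=4^{-j/\alpha}$, then
$$\psi(2^j)^2\int_0^Tb_j^2\,dt\le Ct_j^{1-2\beta}+\int_{t_j}^{T\vee1}t^{-2\beta}dt\le C\psi(2^j)^2 .$$

Next, a change of variables gives
$$\int_0^T|\xi|^4m_\beta(t,\xi)^2dt=|\xi|^{2s_2(\beta)}\int_0^{T|\xi|^{2/\alpha}}\big(t^{\alpha-\beta}e_\beta(t^\alpha)\big)^2dt .$$
For $\beta\le1/2$ the last integrand is asymptotic to $t^{-2\beta}/\Gamma(1-\beta)^2$. In all cases $\|\tilde m(\cdot,\xi)\|_{L_2(0,T)}\ge c>0$ for large $\xi$, and by continuity for all $\xi$. Together with \eqref{bj}, this shows that $\tilde m$ and $\tilde m/\|\tilde m\|_{L_2(0,T)}^2$ are $L_2(0,T)$-valued Mikhlin symbols. Their inner product is $1$, and \eqref{sq1} follows.

Put $g_j=|\Delta_j\psi(D)g|_H$. By the Littlewood--Paley inequality, \eqref{pw}, and the Fefferman--Stein inequality in $x$, the left side of \eqref{sq2} is at most
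$$C\Big\|\sum_jb_j^2*g_j^2\Big\|_{L_{q/2}(0,T;L_{p/2})}^{q/2},$$
where the convolution is in time. For $\varphi\ge0$, \eqref{bj} and the monotonicity of $b_j$ give
$$\iint\varphi\sum_jb_j^2*g_j^2\,dx\,dt\le C\iint(\cM_t\varphi)\sum_jg_j^2\,dx\,dt .$$
Under \eqref{W}, $\cM_t$ is bounded on $L_{(q/2)'}(\R;L_{(p/2)'})$. For $p>2$ this is the Fefferman--Stein inequality, and for $p=2$ it reduces to the scalar maximal theorem. Duality and the Littlewood--Paley inequality now give \eqref{sq2}.
\end{proof}

We need two inequalities for predictable integrands. The first is from \cite{NVW1}. The second is contained in Dirksen's two-sided estimate \cite[Theorem 1.1]{Di}.
\begin{align}
\E\Big\|\int_0^tF\,dW\Big\|_{L_p}^q\approx{}&\E\Big\|\Big(\int_0^t|F|_{l_2}^2ds\Big)^{1/2}\Big\|_{L_p}^q,\label{BDG}\\
\E\Big\|\int_0^t\!\!\int F\,d\tilde N\Big\|_{L_p}^q\le{}& C\,\E\Big(\int_0^t\!\!\int\|F\|_{L_p}^r\,d\nu\,ds\Big)^{q/r}+C\,\E\int_0^t\!\!\int\|F\|_{L_p}^q\,d\nu\,ds\notag\\
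&+C\,1_{r>2}\,\E\Big\|\Big(\int_0^t\!\!\int|F|^2d\nu\,ds\Big)^{1/2}\Big\|_{L_p}^q.\label{Dir}
\end{align}
For $p=q\ge2$ the two sides of \eqref{Dir} are equivalent. By H\"older's inequality, the first two terms on its right side are at most $C\,\E\int_0^t\|F\|_{X_\nu}^qds$.

Suppose that $g$ and $h$ vanish outside an interval $J\subset(0,T)$. Combining these inequalities with those of Minkowski and Young, we see that the two stochastic integrals in \eqref{int} have $L_q(\Omega\times J;L_p)$ norm at most
\begin{equation}\label{short}
C|J|^\theta\big(\|g\|_{\bL(T;\sG_0)}+\|h\|_{\bL(T;\sJ_0)}\big),\qquad
\theta:=\min\{\alpha,\ \alpha-\beta_1+\tfrac12,\ \alpha-\beta_2+\tfrac1q\}>0 .
\end{equation}
By \eqref{sym}, the same bound holds with the kernels $K_{\beta_i}(t-s)$.

\begin{theorem}\label{model}
Let $u_0,v_0$ be as in Theorem \ref{main}, $g\in\bL(T;\sG^\gamma)$ and $h\in\bL(T;\sJ^\gamma)$. Then
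\begin{equation}\label{mild}
\begin{aligned}
w(t)={}&K_\alpha(t)u_0+K_{\alpha-1}(t)v_0+\int_0^tK_{\beta_1}(t-s)g(s)\,dW_s\\
&+\int_0^t\!\!\int_{\cZ} K_{\beta_2}(t-s)h(s,z)\,\tilde N(ds,dz)
\end{aligned}
\end{equation}
solves \eqref{eq} with $\cL=\Delta$ and $f=0$. Its norm in $\bH^{\gamma+2}$ is at most a constant times the sum of the norms of the four data.
\end{theorem}

\begin{proof}
We may take $\gamma=0$. Lemma \ref{trace} bounds the first two terms, and \eqref{BDG} with \eqref{sq2} bounds the third. For the fourth, apply \eqref{Dir} for each $t$. By Fubini's theorem and Lemma \ref{trace},
$$\int_0^T\!\!\int_0^t\|(1-\Delta)K_{\beta_2}(t-s)h(s)\|_{X_\nu}^q\,ds\,dt\le C\int_0^T\|h(s)\|_{\sJ}^q\,ds .$$
The last term of \eqref{Dir} occurs only if $r>2$. In that case \eqref{W} holds and $\beta_2<\alpha+1/2$, so \eqref{sq2} applies with $H=L_2(\nu)$.

The power series gives $m_\beta=t^{\alpha-\beta}/\Gamma(1+\alpha-\beta)-|\xi|^2I^\alpha m_\beta$. For simple data with compact Fourier support, $w$ is adapted and continuous in probability, so it has a predictable version, and the stochastic Fubini theorem yields \eqref{int}. By \eqref{short} with $J=(0,T)$, both assertions extend to general data by approximation, the identity \eqref{int} passing to the limit in $\bH^{-2}$.
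\end{proof}

We turn to time dependent coefficients. Put $k(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha)1_{t>0}$. By \eqref{ML},
\begin{equation}\label{k}
|k(t)|\le C\min(t^{\alpha-1},t^{-\alpha-1}).
\end{equation}
The Laplace transform of $k$ is $(z^\alpha+1)^{-1}$, and $y=\Phi_af$ is equivalent to
\begin{equation}\label{loop}
y+k*(by)=k*f,\qquad b:=a-1 .
\end{equation}
The series $\Phi_a=\sum_n(-I^\alpha a)^nI^\alpha$ shows that $\Phi_a$ has a kernel $\Phi_a(t,s)$ supported in $s<t$. It scales as follows:
\begin{equation}\label{scale}
\Phi_{\lambda a(\lambda^{1/\alpha}\cdot)}(t,s)=\lambda^{1/\alpha-1}\Phi_a(\lambda^{1/\alpha}t,\lambda^{1/\alpha}s),\qquad\lambda>0 .
\end{equation}
So $[1,R]$ may be replaced by $[\lambda,\lambda R]$ in the definition of stability. The number $1$ is stable. If $R$ is stable, then so is any slightly larger number, by writing $a=(a\wedge R)+(a-R)^+$ and summing a Neumann series. Hence \emph{the stable numbers form the interval} $[1,R_\alpha)$.

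Let $\eta=1+\alpha$ if $\alpha\le1$ and $\eta=(1+\alpha)/2$ if $\alpha>1$, and put
$$\phi(t)=\min(t^{(\alpha\wedge1)-1},t^{-\eta}),\qquad t>0 .$$
This function is nonincreasing and integrable, and $\phi*\phi(t)\le2\|\phi\|_{L_1}\phi(t/2)\le C\phi(t)$.

\begin{lemma}\label{green}
Let $a:(0,T')\to[1,R]$ be measurable. If $\alpha>1$, assume that the norm of $\Phi_a$ on $L_{q_0}(0,T')$ is at most $N_0$ for some $q_0\in[1,\infty)$. Then
$$|\Phi_a(t,s)|\le C(\alpha,R,q_0,N_0)\,\phi(t-s).$$
In particular $R_\alpha=\infty$ for $\alpha\le1$, and $L_2$ may be replaced by $L_{q_0}$ in the definition of stability.
\end{lemma}

\begin{proof}
If $\alpha\le1$, then $k\ge0$ by complete monotonicity, so the operator $\Phi_R$ with constant coefficient $R$ has a nonnegative kernel. Comparing the Volterra series $\Phi_a=\sum_n(\Phi_R(R-a))^n\Phi_R$ with that for $a=1$ gives $0\le\Phi_a(t,s)\le k(t-s)$.

Let $\alpha>1$. We use the standard device of conjugating by a slowly varying weight. Fix $s$ and put $y=\Phi_a(\cdot,s)$. This function is bounded, vanishes before $s$, and satisfies $y+k*(by)=k(\cdot-s)$. Let $w(t)=(1+\epsilon t^+)^\eta$ and $\tilde y=w(\cdot-s)y$. Since $w(t+t')\le w(t)w(t')$,
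$$|\tilde y+k*(b\tilde y)|\le|wk|(\cdot-s)+R\,\big((w-1)|k|\big)*|\tilde y| .$$
The inverse of $v\mapsto v+k*(bv)$ is $v\mapsto v-\Phi_a(bv)$, whose norm on $L_{q_0}(0,T')$ is at most $1+RN_0$. Since $\eta<\alpha$, \eqref{k} gives $wk\in L_1\cap L_\infty$ and $\|(w-1)k\|_{L_1}\to0$ as $\epsilon\to0$. Fixing a small $\epsilon$, we obtain $\|\tilde y\|_{L_{q_0}}\le C$. Finally, H\"older's inequality gives $|\tilde y|\le|wk|(\cdot-s)+R\,|wk|*|\tilde y|\le C$.
\end{proof}

Domination of time kernels by the maximal operator, which we use next, appears for $\alpha=1$ in \cite{GV}.

\begin{lemma}\label{frozen}
Let $a(t)$ be nonrandom and independent of $x$, with $\delta I\le a\le\delta^{-1}I$. Suppose that $a(t)\le Ra(s)$ for all $t,s\in(0,T)$, where $R<R_\alpha$. For $f\in L_q(0,T;H^\gamma_p)$ the equation $u=I^\alpha(\cL u+f)$ has a unique solution in $L_q(0,T;H^{\gamma+2}_p)$. For any countable family $(a_n,f_n,u_n)$ of such triples with the same $\delta$ and $R$,
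\begin{equation}\label{family}
\|(u_n)\|_{L_q(0,T;l_p(H^{\gamma+2}_p))}\le C\|(f_n)\|_{L_q(0,T;l_p(H^\gamma_p))},
\end{equation}
where $C=C(\alpha,d,p,q,\delta,R,T\vee1)$.
\end{lemma}

\begin{proof}
Take $\gamma=0$. Put $A(t,\xi)=a^{ij}(t)\xi_i\xi_j$, $\Phi(t,s,\xi)=\Phi_{A(\cdot,\xi)}(t,s)$ and $\phi_j(t)=4^{j/\alpha}\phi(4^{j/\alpha}t)$. We claim that
\begin{equation}\label{Phi}
|D^{\fa}_\xi\Phi(t,s,\xi)|\le C4^{-j}2^{-j|\fa|}\phi_j(t-s),\qquad\xi\in O_j .
\end{equation}
For $j=0$ this follows from the Volterra series. For $j\ge1$ and $\fa=0$, use Lemma \ref{green} and \eqref{scale} with $\lambda=\inf_tA(t,\xi)\approx4^j$. The operator identity $D_\xi\Phi=-\Phi(D_\xi A)\Phi$ expresses $D^{\fa}\Phi$ as a linear combination of compositions
$$\Phi\,(D^{\fa_1}A)\,\Phi\cdots(D^{\fa_l}A)\,\Phi,\qquad \fa_1+\dots+\fa_l=\fa .$$
Since $|D^{\fa_i}A|\le C4^j2^{-j|\fa_i|}$ and $\phi_j*\phi_j\le C\phi_j$, the claim follows.

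After applying $\Delta_j$, the equation becomes a Volterra equation with bounded operators. Its only solution is $\Delta_ju(t)=\int_0^t\Phi(t,s,D)\Delta_jf(s)\,ds$. This proves uniqueness. By \eqref{Phi} and \eqref{pw},
$$|\Delta_j(1-\Delta)u|\le C\cM_t\cM_x|\Delta_jf| .$$
The Littlewood--Paley and Fefferman--Stein inequalities now give \eqref{family}. For existence, solve with $S_jf$ in place of $f$ and let $j\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}

If $\alpha\le1$, Assumption \ref{coef}(ii) holds automatically with $R=\delta^{-2}<R_\alpha$. We can therefore treat all $\alpha$ together. Let $\cR$ be the solution operator of Lemma \ref{frozen} for $\cL=\Delta$. It is causal and maps $\bH^\gamma$ boundedly into $\bH^{\gamma+2}$.

\begin{lemma}\label{det}
Under Assumption \ref{coef}, for each $f\in\bH^\gamma$ the equation $u=I^\alpha(\cL u+f)$ has a unique solution $u\in\bH^{\gamma+2}$, and $\|u\|_{\bH^{\gamma+2}}\le C\|f\|_{\bH^\gamma}$.
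\end{lemma}

\begin{proof}
\textbf{Step 1.} We fix $\omega$ and prove the a priori estimate on $(0,\tau)$, for a nonrandom $\tau>0$. Write $\|\cdot\|_\sigma$ for the norm of $L_q(0,\tau;H^\sigma_p)$.

Choose $\zeta,\tilde\zeta\in C_c^\infty$ with $\tilde\zeta\zeta=\zeta$ such that the translates $\zeta_n=\zeta(\cdot-n)$, $n\in\mathbb Z^d$, sum to $1$. The localization principle \cite[Theorem 2.4.7]{Tr} states that $\|v\|_{H^\sigma_p}^p\approx\sum_n\|\zeta_nv\|_{H^\sigma_p}^p$. The upper bound for the sum remains true with a derivative of $\zeta$ in place of $\zeta$.

Replacing $u$ by $u(m^{-2/\alpha}t,x/m)$ preserves $\delta$ and $R$ and changes the norms only up to equivalence. Given $\epsilon>0$, we may therefore take $m$ large and assume that
$$|\tilde\zeta_n\,(a^{ij}(t,\cdot)-a^{ij}(t,n))|_{B^{|\gamma|}}\le\epsilon\qquad\text{for all }t,n .$$
The function $u_n=\zeta_nu$ solves the equation with coefficients $a_n(t)=a(t,n)$ and free term
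$$f_n=\zeta_nf+\tilde\zeta_n(a^{ij}-a_n^{ij})\zeta_nu_{x^ix^j}-a_n^{ij}\big(2(\zeta_n)_{x^i}u_{x^j}+(\zeta_n)_{x^ix^j}u\big).$$
For $\tau\le\tau_0\wedge1$, \eqref{family} gives
$$\|u\|_{\gamma+2}\le C\big(\|f\|_\gamma+\epsilon\|u\|_{\gamma+2}+\|u\|_{\gamma+1}\big),$$
with $C$ independent of $\epsilon,m,\tau$. Fix a small $\epsilon$ and interpolate the last term to get $\|u\|_{\gamma+2}\le C(\|f\|_\gamma+\|u\|_\gamma)$. The equation itself gives $\|u\|_\gamma\le C\tau^\alpha(\|u\|_{\gamma+2}+\|f\|_\gamma)$. Hence $\|u\|_{\gamma+2}\le C\|f\|_\gamma$ for small $\tau$.

\textbf{Step 2.} The equation is equivalent to $u=\cR w$ and $\cT w=f$, where $\cT=I-(\cL-\Delta)\cR$ is bounded and causal. Let $\|\cdot\|_J$ denote the norm of $L_q(J;H^\gamma_p)$, and let $J=(t_0,t_0+\tau)\cap(0,T)$. If $w$ vanishes before $t_0$, then Step 1, translated in time, gives $\|w\|_J\le C\|\cT w\|_J$. For general $w$ we apply this to $w1_{t>t_0}$ and obtain
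$$\|w\|_J\le C\|\cT w\|_J+C\|w\|_{(0,t_0)} .$$
Finitely many iterations and integration in $\omega$ yield $\|w\|_{\bH^\gamma}\le C\|\cT w\|_{\bH^\gamma}$.

The matrices $\lambda a+(1-\lambda)I$, $0\le\lambda\le1$, satisfy Assumption \ref{coef} uniformly. By the method of continuity, $\cT$ is invertible on $\bH^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{1. Linear case.} Let $F=(f,g,h)\in\bF$ be independent of $u$, and let $w$ be given by \eqref{mild}. Then $u$ is a solution if and only if $u-w$ solves the equation of Lemma \ref{det} with free term $f+(\cL-\Delta)w$. This gives existence, uniqueness and the estimate. Write the solution as $\bar u+\cU F$, where $\bar u$ corresponds to $F=0$. The operator $\cU:\bF\to\bH^{\gamma+2}$ is linear and bounded. It is causal by uniqueness on shorter intervals.

\textbf{2. Nonlinear case.} Solutions correspond bijectively to fixed points in $\bF$ of $\Lambda F=\cN(\bar u+\cU F)$. Divide $(0,T)$ into consecutive intervals $J_1,\dots,J_l$ of length $\tau$. If $F$ is supported in $J_n$, then \eqref{int} and \eqref{short} give
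$$\|\cU F\|_{\bH^{\gamma+2}}\le C_0\|F\|_{\bF},\qquad\|1_{J_n}\cU F\|_{\bH^\gamma}\le C_0\tau^\theta\|F\|_{\bF}.$$
By causality, for all $F,F'\in\bF$,
$$\|1_{J_n}(\Lambda F-\Lambda F')\|_{\bF}\le C_0(\varepsilon_0+K\tau^\theta)\|1_{J_n}(F-F')\|_{\bF}+C\sum_{i<n}\|1_{J_i}(F-F')\|_{\bF}.$$
Take $\varepsilon_0=1/(4C_0)$ and then $\tau$ with $C_0K\tau^\theta\le1/4$. In the equivalent norm $\sum_n\lambda^n\|1_{J_n}F\|_{\bF}$, the Lipschitz constant of $\Lambda$ is at most $\frac12+C\lambda/(1-\lambda)$. This is less than $1$ for small $\lambda>0$. The unique fixed point satisfies $\|F\|_{\bF}\le C\|\cN(\bar u)\|_{\bF}$, which gives the estimate.
\end{proof}

\section{Proof of Theorem \ref{thr}}

In this section $1<\alpha<2$, so $k$ is continuous on $\R$. Its Fourier transform is $1/P(\tau)$, where $P(\tau)=1+(i\tau)^\alpha$. In the language of control theory, finding $R_\alpha$ is an absolute stability problem. Step 1 below is the circle criterion \cite{Za}, and Step 3 uses a multiplier in the spirit of \cite{ZF}. Step 4 adapts the classical resonance of Meissner's equation.

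\begin{lemma}\label{per}
Let $b$ be measurable on $\R$, with $0<\lambda\le1+b\le R\lambda$. Suppose that $y=-k*(by)$ on $\R$ for a bounded $y\not\equiv0$ such that $|y|$ is periodic. Then $R\ge R_\alpha$.
\end{lemma}

\begin{proof}
By \eqref{k}, $y_0=-k*(by1_{(-\infty,0)})$ is $O((1+t)^{-\alpha})$ for $t>0$. By \eqref{loop}, $y-y_0=\Phi_{1+b}(-by_0)$ on $(0,\infty)$. If $R$ were stable, we would have $y\in L_2(0,\infty)$, which is impossible.
\end{proof}

\begin{lemma}\label{kick}
Let $\varsigma\in\{1,-1\}$, $0<\varrho<L$ and $c>0$. Suppose that
$$Q(t):=\sum_{n\ge0}\varsigma^nk(t+nL)\le-c\qquad\text{for }|t|\le\varrho .$$
Then $R_\alpha\le1+(c\varrho)^{-1}$.
\end{lemma}

\begin{proof}
The kernel $-Q(t-s)$ on $[0,\varrho]^2$ is continuous and positive. By Jentzsch's theorem it has a positive continuous eigenfunction $v$, with some eigenvalue $1/\mu$. Evaluating at a minimum point of $v$ gives $1/\mu\ge c\varrho$.

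Extend $v$ by $v(t+nL)=\varsigma^nv(t)$ to $\Sigma=[0,\varrho]+L\mathbb Z$, and by zero elsewhere. The function $y=-\mu k*v$ satisfies $y(t+L)=\varsigma y(t)$. For $t\in[0,\varrho]$ we have $y(t)=-\mu\int_0^\varrho Q(t-s)v(s)\,ds=v(t)$. Thus Lemma \ref{per} applies with $b=\mu1_\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr}(i)]
\textbf{Step 1: the two bounds.} We have $|P(\tau)|\ge\sin(\pi\alpha/2)$. If $|b|\le c<\sin(\pi\alpha/2)$, then \eqref{loop} is solved by a Neumann series in $L_2$. So $(1+c)/(1-c)$ is stable, which gives the lower bound.

By \eqref{ML}, $k(t)\sim-t^{-1-\alpha}/\Gamma(-\alpha)$ as $t\to\infty$, and $\Gamma(-\alpha)>0$. Since $k(0)=0$, we get $Q(0)<0$ for $\varsigma=1$ and large $L$. As $Q$ is continuous, Lemma \ref{kick} gives $R_\alpha<\infty$.

\textbf{Step 2: upper bound as $\alpha\downarrow1$.} Fix $L>0$ and $0<\vartheta<(e^L+1)^{-1}$. Take $\varsigma=-1$ and $\varrho=\vartheta^{1/(\alpha-1)}$, so that $\varrho\to0$. Uniformly in $|t|\le\varrho$, we have $k(t)\le\vartheta+o(1)$ and
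$$\sum_{n\ge1}(-1)^nk(t+nL)\longrightarrow\sum_{n\ge1}(-1)^ne^{-nL}=-\frac1{e^L+1}.$$
Here we used dominated convergence, \eqref{k} being uniform for $\alpha$ near $1$. Lemma \ref{kick} thus applies with $c$ independent of $\alpha$, and $\limsup R_\alpha^{\alpha-1}\le1/\vartheta$. Let $\vartheta\uparrow(e^L+1)^{-1}$ and then $L\downarrow0$ to obtain the bound $2$.

\textbf{Step 3: lower bound as $\alpha\downarrow1$.} In this step hats denote Laplace transforms. Let $R>1$ and $\rho=R^{1/\alpha}$, and put
$$\Theta(t)=\alpha E_{\alpha,1}(-t^\alpha)-e^{-t},\qquad\ell(t)=\frac{\Theta(t)-\Theta(\rho t)}{t}.$$
Then
$$\|\ell\|_{L_1}\le(\alpha-1)\log\rho+2d_\alpha,\qquad d_\alpha:=\int_0^\infty|\Theta(t)-(\alpha-1)1_{t<1}|\,\frac{dt}t .$$
For $\alpha$ near $1$, the function $|\Theta(t)-(\alpha-1)1_{t<1}|$ is at most $C\min(t,1/t)$, and it tends to zero pointwise. Hence $d_\alpha\to0$. Moreover,
$$\hat\ell(z)=\log\frac{(z^\alpha+R)(z+1)}{(z^\alpha+1)(z+\rho)},\qquad z>0 .$$
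Indeed, both sides vanish at infinity, and their derivatives agree because $E_{\alpha,1}(-\lambda t^\alpha)$ has transform $z^{\alpha-1}/(z^\alpha+\lambda)$. So the last quotient equals $1+\hat\mu_1$, where $\mu_1=\sum_{n\ge1}\ell^{*n}/n!$. We have $\|\mu_1\|_{L_1}\le e^{\|\ell\|_{L_1}}-1<1$ provided that
\begin{equation}\label{log2}
\frac{\alpha-1}{\alpha}\log R+2d_\alpha<\log2 .
\end{equation}
Also $(z+1)/(z+\rho)=1-\hat\mu_2$, where $\mu_2=(\rho-1)e^{-\rho t}$ and $\|\mu_2\|_{L_1}<1$.

Let $y=\Phi_af$ with $a:(0,T')\to[1,R]$ and $f\in L_1$. Extend $f$ by $0$ and $a$ by $1$ beyond $T'$, so that $y\in L_1(0,\infty)$. Put $y_1=\frac{a-1}{R-1}y$ and $y_2=y-y_1$. Then $|y|=|y_1|+|y_2|$ and $(z^\alpha+R)\hat y_1+(z^\alpha+1)\hat y_2=\hat f$. Multiplying by $(1-\hat\mu_2)\hat k$, we find
$$y=-\mu_1*y_1+\mu_2*y_2+(k-\mu_2*k)*f .$$
Therefore $\|y\|_{L_1}\le\max_i\|\mu_i\|_{L_1}\|y\|_{L_1}+C\|f\|_{L_1}$. By Lemma \ref{green}, every $R$ satisfying \eqref{log2} is stable. Thus $\liminf R_\alpha^{\alpha-1}\ge2$.

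\textbf{Step 4: upper bound as $\alpha\uparrow2$.} Put $\epsilon=2-\alpha$ and $b=c\epsilon\sgn(\cos2t)$, with $c$ in a bounded set. We solve $y=-k*(by)$ among real, locally square integrable functions with $y(t+\pi)=-y(t)$. These have only odd Fourier modes.

Let $\Pi$ be the projection onto the span of $\cos t$ and $\sin t$, and put $y_1=\Pi y$, $y_2=y-y_1$. Since $|P(n)|\ge2$ for $|n|\ge3$, the equation $y_2=-k*(I-\Pi)(by_1+by_2)$ determines $y_2$ as a linear function of $y_1$. This function has norm $O(\epsilon)$ and is continuous in $c$. It remains to solve $P(D_t)y_1+\Pi(by_1+by_2)=0$.

We have $P(\pm1)=\pm i\pi\epsilon/2+O(\epsilon^2)$ and $\sgn(\cos2t)=\frac4\pi(\cos2t-\frac13\cos6t+\cdots)$. After division by $\epsilon$, the matrix of the remaining equation is therefore
$$\begin{pmatrix}2c/\pi&\pi/2\\-\pi/2&-2c/\pi\end{pmatrix}+O(\epsilon).$$
Its determinant $\pi^2/4-4c^2/\pi^2+O(\epsilon)$ is real and continuous in $c$, so it vanishes for some $c=\pi^2/4+o(1)$. The resulting $y$ is bounded by \eqref{k}. Lemma \ref{per} gives $R_\alpha\le\frac{1+c\epsilon}{1-c\epsilon}=1+\frac{\pi^2}2\epsilon+o(\epsilon)$.

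\textbf{Step 5: lower bound as $\alpha\uparrow2$.} Fix $c<\pi^2/4$. It suffices to show that, for each small $\epsilon$, \eqref{loop} implies $\|y\|\le C\|f\|$ uniformly over $|b|\le c\epsilon$. We take $f$ real and extend $b,f$ by zero outside $(0,T')$. Then $y\in L_2(\R)$ and $P(D_t)y=f-by$. Norms are in $L_2(\R)$ and hats denote Fourier transforms.

Let $0<\sigma<1/2$. Define $y_1$, $y_2$ and $\tilde y_1$ by
$$\hat y_1=1_{\{||\tau|-1|\le\sigma\}}\hat y,\qquad y_2=y-y_1,\qquad \widehat{\tilde y_1}=i\sgn(\tau)\hat y_1 .$$
Outside this frequency band $|P(\tau)|\ge|1-|\tau|^\alpha|\ge\sigma$, so
\begin{equation}\label{y2}
\|y_2\|\le\sigma^{-1}(\|f\|+c\epsilon\|y\|).
\end{equation}
Pair the equation with $\tilde y_1$. Since $\operatorname{Im}P(\tau)=\sgn(\tau)|\tau|^\alpha\sin(\pi\epsilon/2)$,
\begin{equation}\label{y1}
(1-\sigma)^2\sin\frac{\pi\epsilon}2\,\|y_1\|^2\le(\|f\|+c\epsilon\|y_2\|)\|y_1\|+c\epsilon\int|y_1\tilde y_1|\,dt .
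\end{equation}
Write $y_1-i\tilde y_1=e^{it}A$. Then $\hat A$ is supported in $[-\sigma,\sigma]$, $\|A\|^2=2\|y_1\|^2$, and $2|y_1\tilde y_1|=|\operatorname{Im}(e^{2it}A^2)|$. On an interval $J$ of length $\pi$, freezing $A^2$ at a minimum point of $|A|$ gives
$$\int_J|\operatorname{Im}(e^{2it}A^2)|\,dt\le\frac2\pi\int_J|A|^2dt+\pi\int_J|(A^2)'|\,dt .$$
Summing and using $\|A'\|\le\sigma\|A\|$, we obtain $\int|y_1\tilde y_1|\,dt\le(\frac2\pi+2\pi\sigma)\|y_1\|^2$.

Since $2c/\pi<\pi/2$, we can fix $\sigma$ so that \eqref{y1} gives $\|y_1\|\le C\epsilon^{-1}\|f\|+C\|y_2\|$ for small $\epsilon$, with $C$ independent of $\epsilon$. Together with \eqref{y2}, this yields $\|y\|\le C\epsilon^{-1}\|f\|$ for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr}(ii)]
The number $R_\alpha$ is not stable. So there are $a_n:(0,T_n)\to[1,R_\alpha]$ such that the norms of $\Phi_{a_n}$ on $L_2(0,T_n)$ tend to infinity. By Lemma \ref{green}, so do their norms on $L_q(0,T_n)$, for every $q$. Take $0<t_n\uparrow T$, and put $J_n=(t_n,t_{n+1})$ and $\rho_n=T_n/|J_n|$. Define $a(t)=a_n(\rho_n(t-t_n))$ on $J_n$, and $a=1$ elsewhere.

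We may assume $\gamma=0$. Suppose that a solution exists for every $f\in L_q(0,T;L_p)$. Applying $\Delta_j$ shows that it is unique and nonrandom. The closed graph theorem then gives $\|\Delta u\|_{L_q(L_p)}\le C\|f\|_{L_q(L_p)}$.

Let $|\xi|^2=\rho_n^\alpha$, let $f_0\in L_q(0,T)$ be supported in $J_n$, and put $y=\Phi_{|\xi|^2a}f_0$. For a nonzero $\zeta\in C_c^\infty$, the function $y(t)e^{i\xi\cdot x}\epsilon^{d/p}\zeta(\epsilon x)$ solves the equation with free term $f_0(t)e^{i\xi\cdot x}\epsilon^{d/p}\zeta(\epsilon x)$, up to an error $O(\epsilon)$ in $L_q(L_p)$. Letting $\epsilon\to0$ gives $|\xi|^2\|y\|_{L_q}\le C\|f_0\|_{L_q}$. Restricting to $J_n$ and using \eqref{scale}, we find that the norms of $\Phi_{a_n}$ on $L_q(0,T_n)$ are bounded. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{data}}

Sufficiency follows from Theorem \ref{model}. In (iv) we use $\|zh_0\|_{\sJ}\le C\|h_0\|_Y$. For $r>2$ this requires $Y\subset G^{s_2(\beta_2)}(\R)$, which holds because $s_q(\beta_2)>s_2(\beta_2)$.

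Suppose that a solution $u$ exists. Then $S_nu$ is the solution for the datum truncated by $S_n$, it is given by \eqref{mild}, and $\|S_nu\|_{\bH^2}\le C\|u\|_{\bH^2}$. By lower semicontinuity of the norms, it suffices to bound the datum by $\|u\|_{\bH^2}$ when the datum has compact Fourier support.

For (i) this is Lemma \ref{trace}. For (ii), apply \eqref{BDG} for $t\in(T/2,T)$, and then \eqref{sq1} on $(0,T/2)$. For (iii), argue in the same way with the two-sided form of \eqref{Dir}, Lemma \ref{trace} and \eqref{sq1}.

For (iv), let $B=L_q(0,T;H^2_p)$ and let $F(s,z)\in B$ be the function $t\mapsto1_{t>s}\,zK_{\beta_2}(t-s)h_0(s)$. The space $B$ has martingale type $2\wedge r$. Hence $M_\tau=\int_0^\tau\!\int F\,d\tilde N$ is a c\`adl\`ag $B$-valued martingale, and $M_T=u$ by the stochastic Fubini theorem.

Choose $\cZ_0\subset\cZ$ with $0<\nu(\cZ_0)<\infty$. Let $V_\tau$ be the largest value of $\|F(s,z)\|_B^q$ over the atoms of $N$ in $(0,\tau]\times\cZ_0$, with $V_\tau=0$ if there are none. At such an atom, $F(s,z)$ is a jump of $M$. So Doob's inequality gives $\E V_T\le C\|u\|_{\bH^2}^q$. On the other hand, the compensation formula gives
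$$\E V_T=\E\int_0^T\!\!\int_{\cZ_0}\big(\|F\|_B^q-V_{s-}\big)^+d\nu\,ds\ge\E\int_0^T\!\!\int_{\cZ_0}\|F\|_B^q\,d\nu\,ds-T\nu(\cZ_0)\,\E V_T .$$
For $s\le T'$, Lemma \ref{trace} on $(0,T-T')$ gives $\|F(s,z)\|_B\ge c|z|\,\|h_0(s)\|_Y$. Therefore $\|h_0\|_{\bL(T';Y)}\le C\|u\|_{\bH^2}$.\qed

\section{Application to critical gradient noise}

Let $\beta=(1+\alpha)/2$ and $\mu\in\R^d$, and consider, with zero initial data,
\begin{equation}\label{grad}
\partial_t^\alpha u=\Delta u+f+\partial_t^{\beta}\int_0^t\mu\cdot\nabla u\,dW^1_s .
\end{equation}
Here $s_2(\beta)=1$, so the noise has the same order as $\Delta u$. Theorem \ref{main} applies under \eqref{W} if $|\mu|$ is small. The next result shows that some smallness is necessary. For $\alpha=1$ it is the classical stochastic parabolicity condition.

\begin{prop}
Let $p=q=2$. Equation \eqref{grad} has a solution for every $f\in\bH^\gamma$ if and only if $|\mu|^2<2\sin(\pi\alpha/2)$.
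\end{prop}

\begin{proof}
The Laplace transform of $m_\beta(\cdot,\xi)$ is $z^{\beta-1}/(z^\alpha+|\xi|^2)$. By Plancherel's theorem and scaling,
\begin{equation}\label{sin}
|\xi|^2\int_0^\infty m_\beta(t,\xi)^2dt=\frac1\pi\int_0^\infty\frac{\tau^{\alpha-1}\,d\tau}{\tau^{2\alpha}+2\tau^\alpha\cos\frac{\pi\alpha}2+1}=\frac1{2\sin\frac{\pi\alpha}2}.
\end{equation}
The equation is equivalent to $u=\cR f+\int_0^tK_\beta(t-s)\,\mu\cdot\nabla u\,dW_s^1$. By \eqref{sin} and It\^o's isometry, the last term is a strict contraction of $\bH^{\gamma+2}$ if $|\mu|^2<2\sin(\pi\alpha/2)$.

Now suppose that $|\mu|^2\ge2\sin(\pi\alpha/2)$ and that a solution always exists. It is unique, because after applying $S_n$ the noise is a lower order term. The closed graph theorem gives $\|u\|_{\bH^{\gamma+2}}\le C\|f\|_{\bH^\gamma}$.

For $f$ independent of $(\omega,t)$, the function $v=\E|\hat u|^2$ satisfies $v=|\widehat{\cR f}|^2+(\mu\cdot\xi)^2m_\beta^2*v$. Iterating, we get for every $l\ge1$
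$$\int_0^Tv\,dt\ge\sum_{n=0}^{l-1}\Big((\mu\cdot\xi)^2\int_0^{T/(2l)}m_\beta^2\,dt\Big)^n\int_0^{T/2}|\widehat{\cR f}|^2dt .$$
Here $|\xi|^2\widehat{\cR f}=(1-E_{\alpha,1}(-t^\alpha|\xi|^2))\hat f$. Take $\hat f$ supported within distance $1$ of $\pm\rho\mu$ and let $\rho\to\infty$. By \eqref{sin} we obtain $C^2\ge l/2$ for every $l$, a contradiction.
\end{proof}

\begin{remark}
Three questions are not settled here. We have no closed formula for $R_\alpha$. Outside $p=q\ge2$, we prove that $\sJ$ is optimal only in the setting of Theorem \ref{data}(iv). We have not determined the admissible size of critical gradient noise for $q>2$.
\end{remark}

\end{document}
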